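\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\bext}{b_{\rm ext}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\im}{Im}

\title{A short proof of $\Gamma$-convergence for 2D type-I superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

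\begin{abstract}
We give a short proof of the theorem of Cosenza, Goldman and Zilio that the 2D Ginzburg-Landau energy of a type-I superconductor $\Gamma$-converges to a multiple of the perimeter. Up to a divergence, we write the energy density as a scalar Modica-Mortola density plus two squares. This identity gives compactness and the sharp lower bound, and a one-dimensional profile gives the recovery sequence. The proof also shows that the surface tension equals the one-dimensional one, as those authors conjectured.
\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q56, 49J45, 82D55}

\section{Introduction}
In Ginzburg-Landau theory, a superconductor is described by a complex order parameter $u$ and a magnetic potential $A$. The material is of type I when the Ginzburg-Landau parameter $\kappa$ is below $1/\sqrt2$. Walls between the normal phase, which carries the magnetic flux, and the superconducting phase then have positive energy. For the resulting flux patterns in three dimensions, scaling laws were proved in \cite{CKO,CCKO,COS}, and a $\Gamma$-limit was derived in \cite{CGOS} in a regime where $\kappa\to0$.

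Cosenza, Goldman and Zilio \cite{CGZ} kept $\kappa$ fixed and studied the planar problem on the torus $\tor=\R^2/\Z^2$. With $\alpha=\kappa^{-1}\eps^{-2}$, their functional is
\begin{equation}\label{e:GL}
\E_\eps(u,A)=\int_{\tor}\eps\left((1-\kappa\sqrt2)\abs{\nabla_{\alpha A}u}^2+\kappa\sqrt2\abs{\mathcal D^3_{\alpha A}u}^2\right)+\frac1\eps\left(B-\frac{1-\rho^2}{\sqrt2}\right)^2dx,
\end{equation}
where $\rho=\abs u$, $B=\nabla\times A$, $\nabla_Au=\nabla u-iAu$ and $\mathcal D^3_Au=(\nabla_Au)_2-i(\nabla_Au)_1$. The total flux is prescribed to be $\bext/\kappa$. We recall their admissible class $\A_\eps$ and their surface tension $\sigma_\kappa$ in Section \ref{sec:model}. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{CGZ}}]\label{th:main}
Let $\kappa\in(0,1/\sqrt2)$, $\bext<\kappa/\sqrt2$ and $\eps_n\to0$. For $(u_n,A_n)\in\A_{\eps_n}$ and $\rho\in BV(\tor,\{0,1\})$, consider the convergence
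\begin{equation}\label{e:conv}
\rho_n\to\rho\ \text{ in }L^p(\tor)\text{ for all }1\le p<\infty,\qquad B_n\to\frac{1-\rho^2}{\sqrt2}\ \text{ in }L^2(\tor).
\end{equation}
\begin{enumerate}
\item\label{i:comp} If $\sup_n\E_{\eps_n}(u_n,A_n)<\infty$, then a subsequence satisfies \eqref{e:conv} for some $\rho\in BV(\tor,\{0,1\})$.
\item\label{i:inf} If \eqref{e:conv} holds, then $\liminf_n\E_{\eps_n}(u_n,A_n)\ge\sigma_\kappa P(\{\rho=0\},\tor)$.
\item\label{i:sup} Assume that $\eps_n^{-2}\kappa^{-2}\bext\in2\pi\Z$. For every $\rho\in BV(\tor,\{0,1\})$ with $\int_{\tor}(1-\rho^2)/\sqrt2\,dx=\bext/\kappa$, there are $(u_n,A_n)\in\A_{\eps_n}$ satisfying \eqref{e:conv} and
\[
\limsup_n\E_{\eps_n}(u_n,A_n)\le\sigma_\kappa P(\{\rho=0\},\tor).
\]
\end{enumerate}
\end{theorem}

The constant $\sigma_\kappa$ is defined by a two-dimensional cell problem. Along the way we identify it.

\begin{theorem}\label{th:sigma}
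Let $\sigma^{1d}_\kappa$ be the infimum \eqref{e:sigma1d} of the energy of one-dimensional transitions. Then
\begin{equation}\label{e:dual}
\sigma_\kappa=\sigma_\kappa^{1d}=\sup_f\int_0^1\sqrt{\frac{\left(1-2\kappa^2f'(s)^2\right)\left((1-s)^2-f(s)^2\right)}{2s}}\,ds>0,
\end{equation}
where $f$ ranges over Lipschitz functions on $[0,1]$ with $f(0)=1$, $0<f(s)<1-s$ on $(0,1)$ and $\kappa\sqrt2\abs{f'}<1$ a.e.
\end{theorem}

The first equality was conjectured in \cite{CGZ}, see Remark \ref{rem:1d}.

We now describe the argument. In \cite{CGZ} the lower bound comes from a blow-up. Most of the work goes into modifying almost optimal cell configurations near the sides of the cell, so that they can be glued along a polygon. We need none of these steps. Across a one-dimensional wall $\rho$ is monotone, so the magnetic field is a function of the density: $\sqrt2B=f(\rho^2)$. Completing squares around this relation bounds the energy of \emph{every} configuration from below by a scalar Modica-Mortola functional (Proposition \ref{prop:identity}). A shooting argument (Lemma \ref{lem:shoot}) produces an $f$ for which the bound is almost attained in one dimension. The recovery sequence is then a function of the distance to the interface. The flux constraint and the quantization are both met by changing $B$ by $O(\eps)$ in the normal phase, whatever its topology.

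Several ingredients come from earlier work. Completing squares up to a divergence is due to Bogomol'nyi \cite{Bog}. The identity \eqref{e:bogo} was tested against a function of $\rho$ in \cite{CGOS}, and then in \cite{CGZ}, to obtain a non-sharp Modica-Mortola bound. What is new here is that the test function can be chosen so that nothing is lost. This is a calibration argument, in the spirit of \cite{JK,IM}; see also \cite{DMSS} for a recent one on skyrmions. Existence, uniqueness and monotonicity of the one-dimensional wall were proved in \cite{CHMO}, and the wall was used for radial vortices of large degree in \cite{AS}. We do not use these results, since an elementary half-line version is enough. The scalar arguments are those of \cite{MM,Mod}. As in \cite{CGZ}, the phase is obtained by integrating a potential whose flux is quantized in each normal component.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:comp} contains the identity and compactness, and Section \ref{sec:liminf} the lower bound. Theorem \ref{th:sigma} is proved in Section \ref{sec:char}, and the upper bound in Section \ref{sec:limsup}.

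\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We set
\[
\beta=\kappa\sqrt2\in(0,1),\qquad Q_1=(-1/2,1/2)^2,\qquad X^\perp=(-X_2,X_1).
\]
Thus $\nabla\times X^\perp=\diverg X$ and $\diverg X^\perp=-\nabla\times X$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\kappa$, and $P(E)=P(E,\tor)$ for the perimeter in the torus. Functions on $\tor$ are identified with periodic functions on $\R^2$. We use standard facts on $BV$ functions \cite{AFP} and the chain rule for Lipschitz functions of a real Sobolev function $\rho$. Recall that $\nabla\rho=0$ a.e.\ on the preimage of a null set, so expressions such as $f'(\rho^2)\nabla\rho$ are defined a.e.

\subsection{The 2D model}\label{sec:model}
The following definitions are those of \cite{CGZ}. For $\Omega\subset\R^2$ open, $\A(\Omega)$ is the set of pairs $(u,A)\in H^1_\loc(\Omega;\C)\times L^2_\loc(\Omega;\R^2)$ with $\rho\le1$ and $B\in L^2_\loc(\Omega)$. We call $e_\eps$ the integrand in \eqref{e:GL} and put $\E_\eps(u,A,\Omega)=\int_\Omega e_\eps\,dx$. The class $\A_\eps$ consists of the pairs in $\A(\R^2)$ such that $\int_{Q_1}B\,dx=\bext/\kappa$ and, for each $z\in\Z^2$, there is a real $\varphi\in H^1_\loc(\R^2)$ with
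\begin{equation}\label{e:gauge}
u(\cdot+z)=ue^{i\varphi},\qquad \alpha A(\cdot+z)=\alpha A+\nabla\varphi.
\end{equation}
The surface tension is
\begin{equation}\label{e:sigma}
\sigma_\kappa=\inf\left\{\liminf_n\E_{\eps_n}(u_n,A_n,Q_1)\right\}.
\end{equation}
Here the infimum is over all $\eps_n\to0$ and $(u_n,A_n)\in\A(Q_1)$ with $\rho_n\to\chi_{\{x_1<0\}}$ in $L^p(Q_1)$ for all $1\le p<\infty$ and $B_n\to\chi_{\{x_1>0\}}/\sqrt2$ in $L^2(Q_1)$.

We work with the gauge invariant quantities
\[
h=\sqrt2B,\qquad j=\im(\bar u\nabla_{\alpha A}u),\qquad q=\eps\rho^{-2}j^\perp,
\]
with $q=0$ on $\{\rho=0\}$. They are periodic when $(u,A)\in\A_\eps$. Since $\bar u\nabla_{\alpha A}u=\rho\nabla\rho+ij$, we have
\begin{equation}\label{e:polar}
\nabla_{\alpha A}u=\frac u\rho\left(\nabla\rho-\frac i\eps\rho q^\perp\right)\quad\text{a.e.\ on }\{\rho>0\},
\end{equation}
while $\nabla_{\alpha A}u$ and $\nabla\rho$ vanish a.e.\ on $\{\rho=0\}$. It follows that $\rho q\in L^2_\loc$, that $\abs{\nabla_{\alpha A}u}^2=\abs{\nabla\rho}^2+\abs{\rho q/\eps}^2$, and that $\abs{\mathcal D^3_{\alpha A}u}^2=\abs{\nabla\rho+\rho q/\eps}^2$. Hence
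\begin{equation}\label{e:density}
e_\eps=\eps\abs{\nabla\rho}^2+2\beta\rho\nabla\rho\cdot q+\frac1\eps\rho^2\abs q^2+\frac1{2\eps}(h-1+\rho^2)^2
\end{equation}
and
\begin{equation}\label{e:trivial}
(1-\beta)\rho^2\abs q^2+\frac12(h-1+\rho^2)^2\le\eps e_\eps.
\end{equation}
By \eqref{e:trivial} and $\rho_n\le1$, a sequence of bounded energy satisfies \eqref{e:conv} as soon as $\rho_n\to\rho$ in $L^1(\tor)$.

\section{A priori estimates and compactness}\label{sec:comp}
In this section we prove the main identity and deduce Theorem \ref{th:main}-\ref{i:comp}. Where $u$ does not vanish, $\beta\eps\diverg q=h$. The next lemma is a form of this relation that remains true in the presence of zeros.

\begin{lemma}\label{lem:div}
Let $(u,A)\in\A(\Omega)$ and let $g:[0,1]\to\R$ be Lipschitz with $g(0)=0$. Then, in the sense of distributions,
\begin{equation}\label{e:div}
\beta\diverg\left(g(\rho^2)q\right)=2\beta g'(\rho^2)\rho\nabla\rho\cdot q+\frac1\eps g(\rho^2)h.
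\end{equation}
\end{lemma}
\begin{proof}
For smooth pairs, differentiating $j$ gives the classical identity
\begin{equation}\label{e:bogo}
\nabla\times j=2\im\left(\overline{(\nabla_{\alpha A}u)_1}\,(\nabla_{\alpha A}u)_2\right)-\alpha\rho^2B.
\end{equation}
It extends to $\A(\Omega)$ by mollifying $u$ and $A$: the mollifications of $u$ are bounded by $1$, so $\nabla_{\alpha A}u$, $j$ and $\rho^2B$ all converge in $L^2_\loc$. By \eqref{e:polar}, the first term on the right equals $-2\rho\nabla\rho\cdot q/\eps$. As $\diverg(\rho^2q)=-\eps\nabla\times j$ and $\beta\eps^2\alpha B=h$, this proves \eqref{e:div} for $g(s)=s$.

If $g$ vanishes near $0$, then \eqref{e:div} follows from the product rule applied to $g(\rho^2)/\rho^2\in H^1_\loc\cap L^\infty$ and the field $\rho^2q\in L^2_\loc$, whose divergence is in $L^1_\loc$. In general, apply this to $g_\eta(s)=g(\max\{s,\eta\})-g(\eta)$ and let $\eta\to0$. Dominated convergence applies because $\abs{g_\eta'}\le\norm{g'}_{L^\infty}$ and $\abs{g_\eta(s)}\le\norm{g'}_{L^\infty}s$.
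\end{proof}

We call \emph{calibration} a Lipschitz function $f:[0,1]\to\R$ such that
\[
f(0)=1,\qquad 0<f(s)<1-s\ \text{ for }0<s<1,\qquad\beta\abs{f'}<1\ \text{ a.e.}
\]
An example is $f(s)=(1-s)(1-(1-\beta)s)$, for which $\abs{f'}\le2-\beta<1/\beta$. To a calibration we associate $g(s)=1-s-f(s)$, which satisfies $0\le g(s)\lesssim s$, and
\[
M(\tau)=1-\beta^2f'(\tau^2)^2,\qquad W(\tau)=\frac{(1-\tau^2)^2-f(\tau^2)^2}{2},\qquad\Phi_f(\tau)=2\int_0^\tau\sqrt{MW}.
\]
The potential $W$ is continuous, positive on $(0,1)$ and zero at $0$ and $1$. Since $0<M\le1$ a.e., the function $\Phi_f$ is Lipschitz and strictly increasing.

\begin{proposition}\label{prop:identity}
Let $f$ be a calibration and $(u,A)\in\A(\Omega)$. Then
\begin{multline}\label{e:identity}
e_\eps+\beta\diverg\left(g(\rho^2)q\right)=\eps M(\rho)\abs{\nabla\rho}^2+\frac1\eps W(\rho)\\
+\frac1\eps\abs{\rho q-\beta\eps f'(\rho^2)\nabla\rho}^2+\frac1{2\eps}\left(h-f(\rho^2)\right)^2.
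\end{multline}
In particular, if $(u,A)\in\A_\eps$, then
\begin{equation}\label{e:MM}
\int_{\tor}\abs{\nabla\Phi_f(\rho)}dx\le\int_{\tor}\eps M(\rho)\abs{\nabla\rho}^2+\frac1\eps W(\rho)\,dx\le\E_\eps(u,A).
\end{equation}
\end{proposition}
\begin{proof}
Add \eqref{e:div} to \eqref{e:density}. Since $g'=-1-f'$, the terms containing $\nabla\rho$ or $q$ sum to
\[
\eps\abs{\nabla\rho}^2-2\beta f'\rho\nabla\rho\cdot q+\frac1\eps\rho^2\abs q^2=\eps M\abs{\nabla\rho}^2+\frac1\eps\abs{\rho q-\beta\eps f'\nabla\rho}^2.
\]
The other terms are $1/\eps$ times
\[
\frac12(h-1+\rho^2)^2+(1-\rho^2-f)h=\frac12(h-f)^2+W.
\]
This is \eqref{e:identity}. The divergence of a periodic field has zero mean, which gives the second inequality in \eqref{e:MM}. The first one is Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}-\ref{i:comp}]
Fix any calibration $f$. By \eqref{e:MM}, the sequence $\Phi_f(\rho_n)$ is bounded in $BV(\tor)$, so a subsequence converges a.e.\ to a $BV$ function. Since $\Phi_f^{-1}$ is continuous, $\rho_n$ converges a.e., hence in $L^1$, to some $\rho$. Again by \eqref{e:MM}, $\int_{\tor}W(\rho)\,dx=0$. Thus $\rho\in\{0,1\}$ a.e., and $\rho=\Phi_f(\rho)/\Phi_f(1)\in BV(\tor)$. Finally, \eqref{e:conv} follows from \eqref{e:trivial}.
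\end{proof}

\section{$\Gamma$-$\liminf$ inequality}\label{sec:liminf}
Set
\[
\sigma^*_\kappa=\sup\{\Phi_f(1):f\text{ is a calibration}\}>0.
\]
The substitution $s=\tau^2$ shows that this is the supremum in \eqref{e:dual}. We prove the lower bound with the constant $\sigma_\kappa^*$, both on the torus and in the cell. Theorem \ref{th:main}-\ref{i:inf} will then follow from the equality $\sigma_\kappa^*=\sigma_\kappa$ of Section \ref{sec:char}.

\begin{proposition}\label{prop:liminf}
If \eqref{e:conv} holds, then $\liminf_n\E_{\eps_n}(u_n,A_n)\ge\sigma^*_\kappa P(\{\rho=0\})$. Moreover, $\sigma_\kappa\ge\sigma_\kappa^*$.
\end{proposition}
\begin{proof}
Let $f$ be a calibration. Under \eqref{e:conv}, $\Phi_f(\rho_n)\to\Phi_f(1)\rho$ in $L^1(\tor)$. The first claim follows from \eqref{e:MM} and the lower semicontinuity of the total variation, by taking the supremum over $f$.

Consider now a competitor in \eqref{e:sigma}, which we may assume to have bounded energy. Test \eqref{e:identity} with $\phi\in C_c^\infty(Q_1;[0,1])$. Since $0\le g(\rho_n^2)\lesssim\rho_n$, we get
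\[
\int_{Q_1}\phi\abs{\nabla\Phi_f(\rho_n)}dx\le\E_{\eps_n}(u_n,A_n,Q_1)+C\norm{\nabla\phi}_{L^2(Q_1)}\norm{\rho_nq_n}_{L^2(Q_1)}.
\]
The last term tends to zero by \eqref{e:trivial}. By lower semicontinuity, the $\liminf$ of the left-hand side is at least $\Phi_f(1)\int_{-1/2}^{1/2}\phi(0,x_2)\,dx_2$. We conclude by taking the supremum over $\phi$ and $f$.
\end{proof}

\section{Characterization of $\sigma_\kappa$}\label{sec:char}
In this section we prove Theorem \ref{th:sigma}. A \emph{profile} is a pair of Lipschitz functions $R:\R\to[0,1]$ and $V:\R\to\R$ such that, for some $L>0$,
\[
(R,V)=(1,0)\ \text{ on }(-\infty,-L],\qquad R=0\ \text{ and }\ \beta V'=1\ \text{ on }(0,\infty).
\]
We set
\[
e^{1d}(R,V)=R'^2+2\beta RR'V+R^2V^2+\frac12(\beta V'-1+R^2)^2,
\]
which vanishes outside $[-L,0]$, and
\begin{equation}\label{e:sigma1d}
\sigma_\kappa^{1d}=\inf\left\{\int_\R e^{1d}(R,V)\,dt:(R,V)\text{ is a profile}\right\}.
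\end{equation}
The configuration
\begin{equation}\label{e:planar}
u=R(x_1/\eps),\qquad A=\left(0,\kappa\eps V(x_1/\eps)\right)
\end{equation}
has $\rho q=(RV,0)$, $h=\beta V'$ and $e_\eps=\eps^{-1}e^{1d}(R,V)$, the right-hand sides being evaluated at $x_1/\eps$. As $\eps\to0$ it is a competitor in \eqref{e:sigma}. Together with Proposition \ref{prop:liminf}, this gives
\begin{equation}\label{e:chain}
\sigma_\kappa^*\le\sigma_\kappa\le\sigma_\kappa^{1d}.
\end{equation}
It remains to prove that $\sigma_\kappa^{1d}\le\sigma_\kappa^*$. We obtain both a calibration and a profile from one solution of the Euler-Lagrange system
\begin{equation}\label{e:ode}
r''=r(v^2+r^2-1),\qquad\beta v'=w,\qquad\beta w'=2r^2v.
\end{equation}
Differentiation shows that the difference of the two sides of
\begin{equation}\label{e:first}
r'^2-r^2v^2=\frac12\left((1-r^2)^2-w^2\right)
\end{equation}
is constant along solutions.

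\begin{lemma}\label{lem:shoot}
For every $\delta\in(0,1)$ there are $\lambda\in(0,\delta)$ and a solution of \eqref{e:ode}--\eqref{e:first} on $[0,\infty)$ with $r(0)=\sqrt{1-\delta}$ and $v(0)=w(0)=\lambda$, such that
\[
r>0,\qquad v>0,\qquad 0<w<1-r^2,\qquad r'<-rv,
\]
and $(r,rv,w)\to(0,0,1)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,\delta]$, solve \eqref{e:ode} with these initial values and with
\[
r'(0)=-\sqrt{(1-\delta)\lambda^2+(\delta^2-\lambda^2)/2}<0,
\]
so that \eqref{e:first} holds. By the last two equations in \eqref{e:ode}, $v$ and $w$ are nondecreasing, and they vanish identically if $\lambda=0$.

Put $y=1-r^2-w$, so that $y(0)=\delta-\lambda\ge0$. Let $T\in[0,\infty]$ be the first time at which $r$ or $y$ vanishes, with $T=\infty$ if there is none. Before $T$ we have $0<r<1$, $0\le w<1$ and $\lambda\le v\le\lambda+t/\beta$. By \eqref{e:first} the solution therefore cannot blow up, and $r'^2>r^2v^2$. Hence $r'<-rv$ on $[0,T)$. If $T<\infty$, exactly one of the following cases occurs.
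\begin{itemize}
\item[(a)] $r(T)=0$. Then $r'(T)<0$, since $r$ is a nontrivial solution of a linear second order equation. By \eqref{e:first}, $w(T)<1$, that is, $y(T)>0$.
\item[(b)] $r(T)>0$ and $y(T)=0$. Then $w(T)=1-r(T)^2\ge\delta$, so $\lambda>0$ and $v(T)>0$. By \eqref{e:first}, $r'=-rv$ at $T$. As $\beta<1$,
\[
y'(T)=2\left(1-\frac1\beta\right)r(T)^2v(T)<0.
\]
\end{itemize}
In each case one of $r,y$ crosses zero transversally while the other is still positive. By continuous dependence on $\lambda$, cases (a) and (b) occur on two disjoint, relatively open subsets of $[0,\delta]$. For $\lambda=0$ we have $r'=-(1-r^2)/\sqrt2\le-\delta/\sqrt2$ up to time $T$, so (a) occurs. For $\lambda=\delta$, (b) occurs with $T=0$. Since $[0,\delta]$ is connected, $T=\infty$ for some $\lambda\in(0,\delta)$.

For this $\lambda$ we have $r'<-\lambda r$. Thus $r$ decays exponentially, and $rv\to0$. The function $w$ increases to a limit $w_\infty\in(0,1]$, and \eqref{e:first} gives $2r'^2\to1-w_\infty^2$. Since $r$ is bounded, $w_\infty=1$.
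\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sigma}]
Fix $\delta\in(0,1)$ and take $(r,v,w)$ from Lemma \ref{lem:shoot}. As $r^2$ decreases strictly from $1-\delta$ to $0$, we can define a continuous function $f$ on $[0,1]$ by
\[
f(0)=1,\qquad f(r(t)^2)=w(t)\ \text{ for }t\ge0,\qquad f(s)=\frac\lambda\delta(1-s)\ \text{ for }s\ge1-\delta.
\]
By \eqref{e:ode},
\begin{equation}\label{e:slope}
\beta f'(r^2)=\frac{\beta w'}{2rr'}=\frac{rv}{r'}\in(-1,0).
\end{equation}
Since also $0<w<1-r^2$ and $0<\lambda<\delta$, the function $f$ is a calibration.

Apply \eqref{e:identity} on $\{x_1>0\}$ to the configuration \eqref{e:planar} with $\eps=1$ and $(r,v)$ in place of $(R,V)$. The two squares vanish, by \eqref{e:slope} and the definition of $f$. Moreover, \eqref{e:first} reads $M(r)r'^2=W(r)$. Therefore
\[
e^{1d}(r,v)+\beta\left(g(r^2)v\right)'=-\left(\Phi_f(r)\right)'.
\]
Since $g\ge0$, $v>0$ and $g(r(0)^2)v(0)=(\delta-\lambda)\lambda$, for every $S>0$ we get
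\[
\int_0^Se^{1d}(r,v)\,dt\le\Phi_f(1)+\delta^2\le\sigma_\kappa^*+\delta^2.
\]
Let $(R,V)=(r,v)$ on $[0,S]$, and extend this pair continuously as follows. On the left, it equals $(1,0)$ for $t\le-1$ and is affine on $[-1,0]$. There $\abs{R'}$, $\abs V$, $\abs{V'}$ and $1-R^2$ are at most $\delta$, so the added energy is $\lesssim\delta^2$. On the right, $R(t)=r(S)(S+1-t)_+$ and $\beta V'=1$ for $t>S$. The added energy is $\lesssim r(S)^2(1+v(S))^2$, which tends to $0$ as $S\to\infty$.

A translate of $(R,V)$ is a profile. Letting $S\to\infty$ and then $\delta\to0$, we obtain $\sigma_\kappa^{1d}\le\sigma_\kappa^*$. By \eqref{e:chain}, the three constants coincide.
\end{proof}

In view of Proposition \ref{prop:liminf}, this also completes the proof of Theorem \ref{th:main}-\ref{i:inf}.

\begin{remark}\label{rem:1d}
The infimum \eqref{e:sigma1d} is unchanged if we allow all $(R,V)\in H^1_\loc(\R)^2$ with $0\le R\le1$, $R(-\infty)=1$ and $R(+\infty)=0$. Indeed, finite energy implies $RV\in L^2(\R)$, and integrating \eqref{e:identity} between points tending to $\pm\infty$ along which $RV\to0$ gives the lower bound $\sigma_\kappa^*$. The equality $\sigma_\kappa=\sigma_\kappa^{1d}$ is conjectured at the end of \cite[Section 5]{CGZ}. The one-dimensional energy displayed there omits the mixed term $2\beta RR'V$, which is present when $\E_1$ is restricted to one-dimensional configurations. We read the conjecture with this term included.
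\end{remark}

\section{$\Gamma$-$\limsup$ inequality}\label{sec:limsup}
We first construct the recovery sequence for a smooth normal region, and then argue by density.

\begin{proposition}\label{prop:limsup}
Let $E\subset\tor$ be open with smooth boundary and $\abs E=\sqrt2\bext/\kappa\in(0,1)$, and let $(R,V)$ be a profile. For all small $\eps$ with $\eps^{-2}\kappa^{-2}\bext\in2\pi\Z$, there is $(u,A)\in\A_\eps$ such that
\[
\norm{\rho-(1-\chi_E)}_{L^1(\tor)}=O(\eps),\qquad\E_\eps(u,A)=P(E)\int_\R e^{1d}(R,V)\,dt+O(\eps).
\]
The constants in $O(\cdot)$ depend on $\kappa$, $E$ and $(R,V)$.
\end{proposition}
\begin{proof}
Let $d$ be the signed distance to $\partial E$, positive in $E$. It is smooth in a fixed neighborhood of $\partial E$, which contains the layer $\{-L\eps\le d\le0\}$ for small $\eps$. Set $\rho=R(d/\eps)$. Then $\rho=0$ in $E$, and the $L^1$ estimate holds.

\emph{Step 1: the phase.} Let $E_1,\dots,E_K$ be the connected components of $E$, and fix small closed discs $D_k\subset E_k$. The quantization condition says that $\abs E/(2\pi\beta\eps^2)$ is an integer. Rounding each $\abs{E_k}/(2\pi\beta\eps^2)$ up or down, we find integers $N_k$ with
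\begin{equation}\label{e:round}
2\pi\beta\eps^2N_k=\abs{E_k}+O(\eps^2),\qquad2\pi\beta\eps^2\sum_kN_k=\abs E.
\end{equation}
Choose $\omega\in C^\infty(\tor)$ supported in $\bigcup_kD_k$ with $\int_{D_k}\omega\,dx=2\pi N_k$, and a smooth field $a$ on $\R^2$ with $\nabla\times a=\omega$. Let $U\subset\R^2$ be the complement of all the periodic copies of the discs. This set is connected, and the circulation of $a$ along every loop in $U$ belongs to $2\pi\Z$. Hence, for a fixed $x_0\in U$,
\[
\zeta(x)=\exp\left(i\int_{x_0}^xa\cdot dl\right)
\]
does not depend on the path in $U$, and $\nabla\zeta=ia\zeta$.

For $z\in\Z^2$, the field $a(\cdot+z)-a$ is curl free on $\R^2$, so it equals $\nabla\varphi$ for a smooth $\varphi$. The function $\zeta(\cdot+z)\bar\zeta e^{-i\varphi}$ has zero gradient in $U$. After adding a constant to $\varphi$, we thus have
\begin{equation}\label{e:zeta}
\zeta(\cdot+z)=\zeta e^{i\varphi},\qquad a(\cdot+z)=a+\nabla\varphi.
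\end{equation}

\emph{Step 2: the potential.} In each $E_k$, solve the Neumann problem
\[
\beta\eps\Delta\psi_k=c_k-\beta\eps^2\omega\ \text{ in }E_k,\qquad\nabla\psi_k\cdot\nabla d=V(0)\ \text{ on }\partial E_k.
\]
Since $E_k$ is connected, a solution exists when the constant $c_k$ is given by
\[
c_k\abs{E_k}=2\pi\beta\eps^2N_k-\beta\eps V(0)P(E_k).
\]
By \eqref{e:round}, $c_k=1+O(\eps)$. No estimate on $\psi_k$ will be needed. Define a periodic field by
\[
X=\nabla\psi_k\ \text{ in }E_k,\qquad X=V(d/\eps)\nabla d\ \text{ outside }E.
\]
It vanishes on $\{d\le-L\eps\}$. Its normal component is continuous across $\partial E$, so $X$ and $\diverg X$ are square integrable on $\tor$. We set
\[
u=\rho\zeta,\qquad\alpha A=a+\frac1\eps X^\perp,
\]
with $u=0$ on the discs. As $\rho$ vanishes near the discs, $u$ is locally Lipschitz. By \eqref{e:zeta}, the pair $(u,A)$ satisfies \eqref{e:gauge}. Furthermore,
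\[
h=\beta\eps^2\omega+\beta\eps\diverg X=
\begin{cases}
c_k&\text{in }E_k,\\
\beta V'(d/\eps)+\beta\eps V(d/\eps)\Delta d&\text{in }\{-L\eps<d<0\},\\
0&\text{in }\{d<-L\eps\}.
\end{cases}
\]
By \eqref{e:round}, $\int_{\tor}h\,dx=\beta\eps^2\int_{\tor}\omega\,dx=\abs E$, that is, $\int_{\tor}B\,dx=\bext/\kappa$. Thus $(u,A)\in\A_\eps$.

\emph{Step 3: the energy.} In $U$ we have $\nabla_{\alpha A}u=\zeta(\nabla\rho-i\rho X^\perp/\eps)$, so $\rho q=\rho X$ by \eqref{e:polar}. We can now read off the energy from \eqref{e:density}. On $\{d<-L\eps\}$ it vanishes. In $E_k$ we have $e_\eps=(c_k-1)^2/(2\eps)=O(\eps)$. In the layer, whose area is $O(\eps)$, we have $e_\eps=\eps^{-1}e^{1d}(R,V)(d/\eps)+O(1)$. The coarea formula gives
\[
\E_\eps(u,A)=\int_{-L}^0e^{1d}(R,V)(t)\,\mathcal H^1(\{d=\eps t\})\,dt+O(\eps).
\]
We conclude since $\mathcal H^1(\{d=\eps t\})=P(E)+O(\eps)$ uniformly for $t\in[-L,0]$.
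\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}-\ref{i:sup}]
Let $E=\{\rho=0\}$, so that $\abs E=\sqrt2\bext/\kappa<1$. If $\abs E=0$, take $(u_n,A_n)=(1,0)$. Assume from now on that $\abs E>0$.

There are smooth open sets $F_m\subset\tor$ with $\abs{F_m\triangle E}\to0$ and $P(F_m)\to P(E)$. They are superlevel sets of mollifications of $\chi_E$, as in \cite[Theorem 3.42]{AFP}. We can also arrange that $\abs{F_m}=\abs E$. Indeed, $\chi_E$ is not constant, so some smooth periodic field $Y$ has $\int_E\diverg Y\,dx\neq0$. For small $t$ the map $\Psi_t=\mathrm{id}+tY$ is a diffeomorphism of $\tor$, and
\[
\abs{\Psi_t(F_m)}=\abs{F_m}+t\int_{F_m}\diverg Y\,dx+t^2\int_{F_m}\det\nabla Y\,dx.
\]
The coefficients converge to those for $E$, so for large $m$ there are $t_m\to0$ with $\abs{\Psi_{t_m}(F_m)}=\abs E$. Since $\Psi_{t_m}\to\mathrm{id}$ in $C^1$, replacing $F_m$ by $\Psi_{t_m}(F_m)$ preserves both convergences.

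By Theorem \ref{th:sigma}, there are profiles $(R_m,V_m)$ whose energies tend to $\sigma_\kappa$. Apply Proposition \ref{prop:limsup} to $F_m$ and $(R_m,V_m)$ with $\eps=\eps_n$, and let $m=m(n)\to\infty$ slowly enough. This yields $(u_n,A_n)\in\A_{\eps_n}$ for large $n$, with $\rho_n\to\rho$ in $L^1(\tor)$ and $\E_{\eps_n}(u_n,A_n)\to\sigma_\kappa P(E)$. For the finitely many remaining $n$, take $u_n=0$ and $A_n=(0,\bext x_1/\kappa)$. The convergence \eqref{e:conv} follows from \eqref{e:trivial}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AS} O. Avadanei and W. Schlag, Rigorous analysis of giant magnetic vortex strings, arXiv:2609.19411 (2026).
\bibitem{Bog} E. B. Bogomol'nyi, The stability of classical solutions, \emph{Sov. J. Nucl. Phys.} 24 (1976), 449--454.
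\bibitem{CHMO} S. J. Chapman, S. D. Howison, J. B. McLeod and J. R. Ockendon, Normal/superconducting transitions in Landau-Ginzburg theory, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 117--124.
\bibitem{CCKO} R. Choksi, S. Conti, R. V. Kohn and F. Otto, Ground state energy scaling laws during the onset and destruction of the intermediate state in a type I superconductor, \emph{Comm. Pure Appl. Math.} 61 (2008), 595--626.
\bibitem{CKO} R. Choksi, R. V. Kohn and F. Otto, Energy minimization and flux domain structure in the intermediate state of a type-I superconductor, \emph{J. Nonlinear Sci.} 14 (2004), 119--171.
\bibitem{CGOS} S. Conti, M. Goldman, F. Otto and S. Serfaty, A branched transport limit of the Ginzburg-Landau functional, \emph{J. \'Ec. polytech. Math.} 5 (2018), 317--375.
\bibitem{COS} S. Conti, F. Otto and S. Serfaty, Branched microstructures in the Ginzburg-Landau model of type-I superconductors, \emph{SIAM J. Math. Anal.} 48 (2016), 2994--3034.
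\bibitem{CGZ} A. Cosenza, M. Goldman and A. Zilio, A $\Gamma$-convergence result for 2D type-I superconductors, arXiv:2504.19587 (2025).
\bibitem{DMSS} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, Uniqueness and radial symmetry of magnetic skyrmions, arXiv:2611.02141 (2026).
\bibitem{IM} R. Ignat and A. Monteil, A De Giorgi-type conjecture for minimal solutions to a nonlinear Stokes equation, \emph{Comm. Pure Appl. Math.} 73 (2020), 771--854.
\bibitem{JK} W. Jin and R. V. Kohn, Singular perturbation and the energy of folds, \emph{J. Nonlinear Sci.} 10 (2000), 355--390.
\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.
\bibitem{MM} L. Modica and S. Mortola, Un esempio di $\Gamma^-$-convergenza, \emph{Boll. Un. Mat. Ital. B (5)} 14 (1977), 285--299.
\end{thebibliography}

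\end{document}
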